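\documentclass{article}
\usepackage{amsmath,amsfonts,latexsym,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{remark}{\begin{trivlist}\item[]{\bf Remark.}}{\end{trivlist}}
\newenvironment{proof}{\begin{trivlist}\item[]{\bf Proof.}}{\hfill$\Box$\end{trivlist}}
\newcommand{\me}{{\mathbb E}}
\newcommand{\nz}{{\mathbb N}}
\newcommand{\pr}{{\mathbb P}}
\newcommand{\dd}{{\rm d}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\section*{A SHORT PROOF OF THE SCALING LIMITS FOR THE BLOCK COUNTING PROCESS
AND THE FIXATION LINE OF THE BOLTHAUSEN--SZNITMAN COALESCENT}

\begin{abstract}
Kukla and M\"ohle showed that the rescaled block counting process and the
rescaled fixation line of the Bolthausen--Sznitman coalescent converge in the
Skorohod space, the former to the Mittag--Leffler process and the latter to
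Neveu's continuous-state branching process. One short argument for both limits
is given. The two chains are obtained by dividing or multiplying by the marks
of a Poisson process and rounding. Their discounted harmonic numbers are then
compensated Poisson integrals, and the theorem follows from Doob's inequality
and dominated convergence. In this coupling the convergence holds in
probability, uniformly on bounded time intervals.

\vspace{2mm}
\noindent Keywords: block counting process; Bolthausen--Sznitman coalescent;
coupling; fixation line; harmonic numbers; Mittag--Leffler process; Neveu's
continuous-state branching process

\vspace{2mm}
\noindent Running head: Scaling limits via rounding

\vspace{2mm}
\noindent 2020 Mathematics Subject Classification: Primary 60F17; 60J90
Secondary 60G55; 60J27
\end{abstract}

\section{Introduction}\label{intro}

The $\Lambda$-coalescents of Pitman \cite{pitman} and Sagitov \cite{sagitov}
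describe genealogies in which many ancestral lineages may merge at once. Taking
Lebesgue measure on $[0,1]$ for $\Lambda$ gives the Bolthausen--Sznitman
coalescent \cite{bs}. Two Markov chains on $\nz:=\{1,2,\ldots\}$ are attached
to it. The block counting process $N^{(n)}=(N_t^{(n)})_{t\ge0}$ records how
many ancestors a sample of size $n$ has at time $t$ in the past. The fixation
line $L^{(n)}=(L_t^{(n)})_{t\ge0}$, due to H\'enard \cite{henard}, is its
counterpart forwards in time. Both chains start at $n$, and their jump rates
are (see \cite[Eq.~(1.1)]{mp} and \cite[Eq.~(2.8)]{henard})
\begin{equation}\label{rates}
\begin{array}{llll}
N^{(n)}: & k\to k-j & \mbox{at rate } k/(j(j+1)), & 1\le j\le k-1,\\[1mm]
L^{(n)}: & k\to k+j & \mbox{at rate } k/(j(j+1)), & j\ge1.
\end{array}
\end{equation}
Nothing else about the coalescent will be used.

The main theorem of Kukla and M\"ohle \cite{km} identifies the limits of
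$N_t^{(n)}/n^{e^{-t}}$ and $L_t^{(n)}/n^{e^t}$ as processes in $t$ when
$n\to\infty$. The purpose of this article is to prove that theorem in a simpler
way. We need no transition probabilities, duality, tightness criterion or
convergence theorem for semigroups, and both chains are treated at once.

Section \ref{construction} builds the chains from a Poisson process.
Section \ref{asymptotics} builds the limits from the same Poisson process,
states the theorem and discusses earlier work. All proofs are in
Section \ref{proofs}. They rely on three textbook properties of Poisson
integrals, labelled (P1)--(P3) and stated in the appendix.

\section{Poisson construction and harmonic numbers}\label{construction}

Let $\nu(\dd r):=(r-1)^{-2}\dd r$ on $(1,\infty)$. Then
\[
\nu([r,\infty))=\frac1{r-1}\qquad\mbox{and}\qquad
c:=\int(\log r)^2\,\nu(\dd r)<\infty .
\]
Let $\xi$ be a Poisson random measure on $(0,\infty)\times(1,\infty)$ with
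intensity $\dd s\,\nu(\dd r)$, and let $\tilde\xi:=\xi-\dd s\,\nu(\dd r)$.
Write $H_k:=\sum_{i=1}^k1/i$, with $H_0:=0$. A sign $\sigma$ distinguishes the
two cases:
\[
\begin{array}{llll}
\sigma=-1: & K^{(n)}:=N^{(n)}, & \varphi_k(r):=\lceil k/r\rceil, & h(k):=H_{k-1},\\[1mm]
\sigma=+1: & K^{(n)}:=L^{(n)}, & \varphi_k(r):=\lfloor kr\rfloor, & h(k):=H_k.
\end{array}
\]
In both cases $\varphi_k(r)$ is $kr^\sigma$ rounded towards $k$, and
\begin{equation}\label{rho}
\rho(k):=h(k)-\log k-\gamma\ \to\ 0,\qquad k\to\infty,
\end{equation}
where $\gamma$ is Euler's constant. Put $d_k(r):=|h(\varphi_k(r))-h(k)|$.

\begin{lemma}[Rounding]\label{rounding}
Let $k\in\nz$.
\begin{enumerate}
\item[a)] For $l\ne k$, the rate of the jump $k\to l$ in (\ref{rates}) equals
$\nu(\{r:\varphi_k(r)=l\})$.
\item[b)] $\int d_k\,\dd\nu=h(k)$.
\item[c)] For every $r>1$ we have $d_k(r)\le2\log r$, and $d_k(r)\to\log r$ as
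$k\to\infty$.
\end{enumerate}
\end{lemma}

From now on $K^{(n)}$ is constructed as follows. It starts at $n$, and at each
atom $(s,r)$ of $\xi$ it moves from its current state $k$ to $\varphi_k(r)$. By
part a), the marks $r$ that cause a move from $k$ form a set of finite
$\nu$-measure. So this rule defines the process jump by jump, and the result is
the Markov chain with rates (\ref{rates}).

\begin{lemma}[Harmonic martingale]\label{martingale}
The chain $K^{(n)}$ does not explode, and almost surely, for all $t\ge0$,
\begin{equation}\label{key}
e^{-\sigma t}h(K_t^{(n)})=h(n)+\sigma M_t^{(n)},\qquad
M_t^{(n)}:=\int_0^t\!\!\int e^{-\sigma s}d_{K_{s-}^{(n)}}(r)\,\tilde\xi(\dd s,\dd r).
\end{equation}
\end{lemma}

\begin{remark}
For $\sigma=-1$, Lemma \ref{rounding} b) says that $(H_{k-1})_{k\in\nz}$ is an
eigenvector of the generator. It is the second column in the spectral
decomposition of M\"ohle and Pitters \cite{mp}. Non-explosion of the fixation
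line is also known \cite{henard}. Both facts are proved directly below.
\end{remark}

\section{Asymptotics}\label{asymptotics}

Let $E:=[0,\infty)$. The Mittag--Leffler process $X$ \cite{moehle} and Neveu's
continuous-state branching process $Y$ \cite{neveu} are the c\`adl\`ag
$E$-valued Markov processes with $X_0=Y_0=1$ and semigroups
\[
T_t^Xf(x)=\me\big(f(x^{e^{-t}}X_t)\big),\qquad
T_t^Yf(y)=\me\big(f(y^{e^t}Y_t)\big),
\]
where the laws of $X_t$ and $Y_t$ are given by
\[
\me(X_t^p)=\frac{\Gamma(1+p)}{\Gamma(1+pe^{-t})},\qquad
\me(e^{-\lambda Y_t})=\exp(-\lambda^{e^{-t}}),\qquad p,\lambda\ge0.
\]
Lemma \ref{rounding} c) suggests replacing $d_k(r)$ by $\log r$ in (\ref{key}).
We therefore define
\begin{equation}\label{z}
M_t:=\int_0^t\!\!\int e^{-\sigma s}\log r\ \tilde\xi(\dd s,\dd r),\qquad
Z_t:=\gamma(e^{\sigma t}-1)+\sigma e^{\sigma t}M_t .
\end{equation}

\begin{lemma}[The limiting processes]\label{limit}
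The process $(e^{Z_t})_{t\ge0}$ has the law of $X$ if $\sigma=-1$ and the law
of $Y$ if $\sigma=+1$.
\end{lemma}

\begin{theorem}[Scaling limits]\label{main}
As $n\to\infty$, the following convergences hold in distribution in the
Skorohod space $D_E[0,\infty)$.
\begin{enumerate}
\item[a)] $(N_t^{(n)}/n^{e^{-t}})_{t\ge0}$ converges to the Mittag--Leffler
process $X$.
\item[b)] $(L_t^{(n)}/n^{e^t})_{t\ge0}$ converges to Neveu's process $Y$.
\end{enumerate}
More precisely, in the above construction, for both signs $\sigma$ and every
$T>0$,
\begin{equation}\label{strong}
\sup_{t\le T}\big|\log K_t^{(n)}-e^{\sigma t}\log n-Z_t\big|\ \to\ 0
\quad\mbox{in probability.}
\end{equation}
\end{theorem}

Parts a) and b) form Theorem 3.1 of \cite{km} (Theorem 2.1 in the journal
version). Part a) was first obtained by M\"ohle \cite{moehle}. For fixed $t$,
almost sure convergence of the scaled number of blocks is known, see
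Goldschmidt and Martin \cite{gm} and Baur and Bertoin \cite{bb}. The proofs in
\cite{km,moehle} start from exact moments or generating functions, establish
uniform convergence of semigroups, and apply a convergence theorem for Markov
processes. M\"ohle and Vetter extended part b) to other branching processes
\cite{mv1}. They also extended both parts to larger classes of coalescents, by
means of uniform convergence of generators \cite{mv2,mv3}. Our argument
exploits the exact identity (\ref{key}) and does not aim at that generality.

Several ingredients have precedents. Lemma \ref{limit} is not new. For
$\sigma=-1$ it is the Ornstein--Uhlenbeck representation of
\cite[Theorem 2 (iii)]{bb}, whose computation we follow, and for $\sigma=+1$ it
appears in \cite{mv2}. Martingales and Poisson integrals were used to study the
number of blocks by Berestycki, Berestycki and Limic \cite{bbl} and by Limic
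and Talarczyk \cite{lt}, for coalescents that come down from infinity. For
coalescents with dust, Kersting, Schweinsberg and Wakolbinger \cite{ksw} couple
$\log N^{(n)}$ with a drifted subordinator driven by the same Poisson process.
What we have not found in the literature is the construction by rounding and
its combination with harmonic numbers, which removes all error terms from
(\ref{key}).

As a by-product, the proof gives a rate for the fixation line on the whole time
axis.

\begin{corollary}[Rate of convergence]\label{rate}
For $\sigma=+1$ and all $n\in\nz$,
\[
\me\Big(\sup_{t\ge0}e^{-2t}\big(\log L_t^{(n)}-e^t\log n-Z_t\big)^2\Big)\ \le\ \frac7n .
\]
\end{corollary}

\section{Proofs}\label{proofs}

\begin{proof} (of Lemma \ref{rounding})
The inequality $\lfloor kr\rfloor\ge k+j$ is equivalent to $r\ge(k+j)/k$, and
for $j<k$ the inequality $\lceil k/r\rceil\le k-j$ is equivalent to
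$r\ge k/(k-j)$. Hence
\begin{equation}\label{tails}
\nu\big(\lfloor kr\rfloor\ge k+j\big)=\frac kj\quad(j\ge1),\qquad
\nu\big(\lceil k/r\rceil\le k-j\big)=\frac{k-j}j\quad(1\le j\le k),
\end{equation}
the second set being empty for $j=k$. Taking differences in $j$ gives a).

The $j$th unit step away from $k$ in direction $\sigma$ changes $h$ by
$1/(k+\sigma j)$ in absolute value. By (\ref{tails}), $\int d_k\,\dd\nu$
therefore equals
\[
\sum_{j=1}^\infty\frac1{k+j}\cdot\frac kj=H_k\quad(\sigma=+1),\qquad
\sum_{j=1}^{k-1}\frac1{k-j}\cdot\frac{k-j}j=H_{k-1}\quad(\sigma=-1).
\]
This is b).

Finally, summing $0<h(i+1)-h(i)\le1/i\le2\log((i+1)/i)$ gives
$d_k(r)\le2|\log(\varphi_k(r)/k)|\le2\log r$. The limit in c) follows from
$\varphi_k(r)/k\to r^\sigma$ and (\ref{rho}).
\end{proof}

\begin{proof} (of Lemma \ref{martingale})
Write $K:=K^{(n)}$. For $m>n$ let $\tau_m:=\inf\{t:K_t\ge m\}$, which is
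infinite if $\sigma=-1$. Since $K$ is monotone, it has finitely many jumps up
to time $\tau_m$. The product rule gives, for finite $t\le\tau_m$,
\[
e^{-\sigma t}h(K_t)-h(n)
=\sigma\int_0^t\!\!\int e^{-\sigma s}d_{K_{s-}}(r)\,\xi(\dd s,\dd r)
-\sigma\int_0^te^{-\sigma s}h(K_{s-})\,\dd s .
\]
By Lemma \ref{rounding} b), the second integral is the compensator of the
first. The predictable function $1_{\{s\le\tau_m\}}e^{-\sigma s}d_{K_{s-}}(r)$
is square integrable on bounded time intervals by Lemma \ref{rounding} c). It
is also integrable there by Lemma \ref{rounding} b), because $K_{s-}<m$ for
$s\le\tau_m$. Thus (P2) yields (\ref{key}) with $t$ replaced by
$t\wedge\tau_m$, which settles the case $\sigma=-1$. For $\sigma=+1$, taking
expectations shows that $e^{-t}H_m\pr(\tau_m\le t)\le H_n$. Hence
$\tau_m\uparrow\infty$ almost surely, and the lemma follows.
\end{proof}

\begin{proof} (of Lemma \ref{limit})
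Fix $s\ge0$ and let $M'$ and $Z'$ be defined by (\ref{z}) from the measure
$\xi$ shifted in time by $s$. Then $M_{s+t}=M_s+e^{-\sigma s}M_t'$, so that
\[
Z_{s+t}=e^{\sigma t}Z_s+Z_t' .
\]
Here $Z'$ is a copy of $Z$, independent of the past up to time $s$. Thus $e^Z$
is a c\`adl\`ag Markov process starting at $1$ with a semigroup of the required
form. It remains to identify the law of $Z_t$.

Let $\Psi:=\Gamma'/\Gamma$. For $q>0$, integration by parts, the substitution
$x=1/r$ and the classical integral for $\Psi$ give
\[
\int(r^{-q}-1+q\log r)\,\nu(\dd r)
=q\int_1^\infty\frac{1-r^{-q}}{r(r-1)}\,\dd r
=q\int_0^1\frac{1-x^q}{1-x}\,\dd x=q\big(\Psi(1+q)+\gamma\big).
\]
For $p>0$, apply (P3) to $f(s,r)=pe^{\sigma(t-s)}\log r$ and substitute
$q=pe^{\sigma(t-s)}$ in the time integral. We obtain
\[
\log\me\big(\exp(-pe^{\sigma t}M_t)\big)
=\sigma\int_p^{pe^{\sigma t}}\big(\Psi(1+q)+\gamma\big)\,\dd q,
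\]
that is,
\[
\me(e^{-\sigma pZ_t})=\bigg(\frac{\Gamma(1+pe^{\sigma t})}{\Gamma(1+p)}\bigg)^{\sigma}.
\]
For $\sigma=-1$ the right-hand side is $\me(X_t^p)$. For $\sigma=+1$ it is
$\me(Y_t^{-p})$, since
\[
\Gamma(p)\,\me(Y_t^{-p})=\int_0^\infty\lambda^{p-1}\exp(-\lambda^{e^{-t}})\,\dd\lambda
=e^t\,\Gamma(pe^t).
\]
A moment generating function that is finite on $(0,\infty)$ determines the law
by its values there, so the proof is complete.
\end{proof}

\begin{proof} (of Theorem \ref{main})
Let $\delta(k):=\int(d_k(r)-\log r)^2\,\nu(\dd r)$. By Lemma \ref{rounding} c)
the integrand is at most $(\log r)^2$ and tends to $0$ as $k\to\infty$. Hence
$\delta\le c$ and, by dominated convergence, $\delta(k)\to0$. By (P1),
\begin{equation}\label{doob}
\me\Big(\sup_{t\le T}(M_t^{(n)}-M_t)^2\Big)
\ \le\ 4\int_0^Te^{-2\sigma s}\,\me\big(\delta(K_s^{(n)})\big)\,\dd s .
\end{equation}
In particular, for each $t$ the sequence $(M_t^{(n)})_{n\in\nz}$ is bounded in
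$L^2$. Since $h(n)\to\infty$, (\ref{key}) shows that $K_t^{(n)}\to\infty$ in
probability for each $t$. By bounded convergence, the right-hand side of
(\ref{doob}) therefore tends to $0$.

Combining (\ref{rho}), (\ref{key}) and (\ref{z}), we have
\begin{equation}\label{error}
\log K_t^{(n)}-e^{\sigma t}\log n-Z_t
=\sigma e^{\sigma t}(M_t^{(n)}-M_t)+e^{\sigma t}\rho(n)-\rho(K_t^{(n)}).
\end{equation}
Each term on the right tends to $0$ in probability, uniformly in $t\le T$. For
the last term this holds because $K_t^{(n)}\ge\min(n,K_T^{(n)})$ by
monotonicity. This proves (\ref{strong}).

The paths of $Z$ are bounded on $[0,T]$, so (\ref{strong}) implies that
$K_t^{(n)}/n^{e^{\sigma t}}\to e^{Z_t}$ in probability, uniformly in $t\le T$.
Locally uniform convergence implies convergence in the Skorohod topology, and
a) and b) follow from Lemma \ref{limit}.
\end{proof}

\begin{proof} (of Corollary \ref{rate})
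With $l:=\lfloor kr\rfloor$ we have
\[
\log r-\frac1k\ \le\ \log\frac{l+1}{k+1}\ \le\ H_l-H_k\ \le\ \log\frac lk\ \le\ \log r .
\]
Thus $0\le\log r-d_k(r)\le\min(r-1,1/k)$, and $\delta(k)\le2/k$. Since
$L_s^{(n)}\ge n$, the right-hand side of (\ref{doob}) is at most $4/n$ for
every $T$. Moreover $0<\rho(k)<1/(2k)$, so that
$|\rho(n)-e^{-t}\rho(L_t^{(n)})|\le1/(2n)$. By (\ref{error}), the expectation
in question is at most $(2/\sqrt n+1/(2n))^2\le7/n$.
\end{proof}

\section{Appendix}

We state the standard facts on Poisson integrals used above, see
\cite[Chapter II, Section 3]{iw}. Let $f(s,r)$ be predictable for the augmented
filtration of $\xi$, with
$\me\int_0^T\!\int f^2\,\dd\nu\,\dd s<\infty$ for all $T$. Then
$I_t(f):=\int_0^t\!\int f\,\dd\tilde\xi$ is a c\`adl\`ag martingale with mean
zero, it is linear in $f$, and the following hold.
\begin{enumerate}
\item[(P1)] (Isometry and Doob's inequality)
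\[
\me\Big(\sup_{t\le T}I_t(f)^2\Big)\le4\,\me\int_0^T\!\!\int f^2\,\dd\nu\,\dd s .
\]
\item[(P2)] If also $\me\int_0^T\!\int|f|\,\dd\nu\,\dd s<\infty$ for all $T$,
then
\[
I_t(f)=\int_0^t\!\!\int f\,\dd\xi-\int_0^t\!\!\int f\,\dd\nu\,\dd s .
\]
\item[(P3)] (Exponential formula) If $f\ge0$ is deterministic, then
\[
\log\me(e^{-I_t(f)})=\int_0^t\!\!\int(e^{-f}-1+f)\,\dd\nu\,\dd s .
\]
\end{enumerate}
For the truncations $f_m:=f1_{\{r>1+1/m\}}$, (P3) is Campbell's theorem
\cite[Section 3.2]{kingman}. It passes to the limit because $I_t(f_m)\to I_t(f)$
in $L^2$ and because the formula for $2f_m$ bounds $e^{-I_t(f_m)}$ in $L^2$.

\end{document}
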